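\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Symbols on curves and motivic homology]
{Symbols on curves, Wiesend's class group \\ and motivic homology}
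\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth variety $V$ over a perfect field,
Yamazaki identified Wiesend's tame ideal class group $C_r(V)$
with the motivic homology group $H_{-r}^M(V, \Z(-r))$.
We give an elementary proof by constructing two mutually inverse maps.
It rests on a moving lemma for Milnor symbols on a curve,
which follows from Riemann-Roch and the Steinberg relation.
The cases $r=0$ and $\dim V=0$,
which are inputs of the original proof, are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Open varieties and class field theory}\label{intro-cft}
Let $X$ be a smooth variety over a finite extension $k$ of $\Q_p$,
and let $X_{(0)}$ be its set of closed points.
The invariant maps and the reciprocity maps of the local fields $k(x)$
add up to homomorphisms
\begin{equation}\label{twomaps}
 \bigoplus_{x \in X_{(0)}} \Z \to \Hom(\Br(X), \Q/\Z),
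 \qquad
 \bigoplus_{x \in X_{(0)}} k(x)^* \to \pi_1^{ab}(X).
\end{equation}
For proper $X$ they descend to $CH_0(X)$ and $SK_1(X)$.
To treat open varieties,
Yamazaki \cite{yamazaki} introduced groups $C_0(X)$ and $C_1(X)$
modelled on the class group of Wiesend \cite{wiesend}.
His study of \eqref{twomaps} is founded on
a comparison of these groups with motivic homology.
That comparison is the subject of this paper.

\subsection{The tame ideal class group}\label{intro-cg}
Let $F$ be a perfect field,
$C$ a smooth projective connected curve over $F$
with function field $E$,
and $D$ a finite set of closed points of $C$.
Let $\pd_x$ be the tame symbol and $\pi_x$ a uniformizer at $x$.
For $n \geq 1$ we put
\begin{align*}
 U_D &:= \{ f \in E^* \mid f(x)=1 \text{ for all } x \in D \},
\\
 U_D K_n^M E &:= \{ \lambda \in K_n^M E \mid
 \pd_x \lambda = 0,~ \pd_x(\{\pi_x\} \cdot \lambda)=0
 \text{ for all } x \in D \}.
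\end{align*}

Let $V$ be a variety over $F$ and $r \geq 0$.
If $L/F$ is a finite extension and $v \in V(L)$ has image $z$,
we denote by
\[ v_* : K_r^M L \to \bigoplus_{z' \in V_{(0)}} K_r^M F(z') \]
the norm $N_{L/F(z)}$ followed by the inclusion of the $z$-component.
For a morphism $v : C \setminus D \to V$
and $\lambda \in U_D K_{r+1}^M E$, we put
\[ \pd_v \lambda := \sum_{x \notin D} v(x)_* \, \pd_x \lambda, \]
where $v(x)$ is regarded as an element of $V(F(x))$.

\begin{definition}[{\cite[Definition 1.1]{yamazaki}}]
{\it Wiesend's tame ideal class group} $C_r(V)$ is the quotient of
$\bigoplus_{z \in V_{(0)}} K_r^M F(z)$
by the elements $\pd_v \lambda$,
where $v : C \setminus D \to V$ is the normalization of
a one-dimensional integral closed subscheme of $V$
and $\lambda \in U_D K_{r+1}^M E$.
\end{definition}

\subsection{Motivic homology}
For smooth $V$, motivic homology in negative weight is given by
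\[ H_{-r}^M(V, \Z(-r)) = \Hom(\Z, M(V)(r)[r]) \]
in Voevodsky's category of effective motives (cf.\ \cite{fv, mvw}).
It is a quotient of the group of zero-cycles on $V \times \G_m^r$
(see \S \ref{sect-pres}).

\begin{theorem}[{Yamazaki \cite[Theorem 1.3]{yamazaki}}]\label{main}
For every smooth variety $V$ over a perfect field $F$
and every $r \geq 0$, there is an isomorphism
\[ C_r(V) \cong H_{-r}^M(V, \Z(-r)) \]
which sends $\{a_1, \dots, a_r\} \in K_r^M F(z)$
to the class of the point $(z, a_1, \dots, a_r)$ of $V \times \G_m^r$.
\end{theorem}

The difficulty is that $C_r(V)$ has a relation
for every element of $U_D K_{r+1}^M E$,
whereas homotopies produce relations only for symbols of a special form.
Write $|a|$ for the set of zeros and poles of $a \in E^*$.
We say that a symbol $\{f, a_1, \dots, a_r\}$ is {\it $D$-good} if
\[ f \in U_{D \cup |a_1| \cup \dots \cup |a_r|}. \]
The following moving lemma, proved in \S \ref{sect-symb},
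removes this difficulty.

\begin{proposition}\label{moving}
For every $r \geq 0$, the group $U_D K_{r+1}^M E$
is generated by $D$-good symbols.
\end{proposition}

We deduce Theorem \ref{main} in \S \ref{sect-mot}.
In \S \ref{sect-padic} we recover the following consequence.
The computations for curves and surfaces
in the later sections of \cite{yamazaki} are not revisited here.

\begin{corollary}[{\cite[Proposition 1.5]{yamazaki}}]\label{padic}
The two maps \eqref{twomaps} factor through
$C_0(X)$ and $C_1(X)$ respectively.
\end{corollary}

\begin{remark}
The case $r=0$ of Theorem \ref{main} is due to
Schmidt \cite[Theorem 5.1]{schmidt}.
The case $\dim V=0$ is the theorem of
Nesterenko-Suslin \cite{ns} and Totaro \cite{totaro},
in the form given by Suslin-Voevodsky \cite{sv}.
The proof in \cite{yamazaki} takes both as known,
and runs a simultaneous induction on two assertions,
passing from $V \times \G_m$ to $V$.
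It also needs the surjectivity of a map between
the groups of relations for $C_r(V \times \G_m)$ and $C_{r+1}(V)$,
which is asserted there without proof (see Remark \ref{rem-surj}).
The proof below needs none of these.
From the theory of motives it takes only
the description of $H_{-r}^M(V, \Z(-r))$ by zero-cycles.
Proposition \ref{moving} then yields the Steinberg relation,
the reciprocity law and the compatibility with norms in this group,
in a few lines each.
\end{remark}

\begin{remark}
The closest later work is that of Kahn and Yamazaki \cite{ky},
who describe motivic homology by $K$-groups of Somekawa type
and also reprove the case $\dim V=0$ (see also \cite{ir}).
They obtain reciprocity in motivic homology from
the theory of homotopy invariant sheaves
and the cancellation theorem \cite[\S\S 4--5]{ky}.
For the converse direction they use the Steinberg relation
and, over infinite fields, a different moving lemma,
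which makes the divisors of entries of a symbol disjoint
\cite[\S 7]{ky}.
We have not found Proposition \ref{moving} in the literature.
The tame class field theory of Gupta, Krishna and Rathore \cite{gkr}
uses Theorem \ref{main} as an input.
\end{remark}

\subsection{Conventions}
Throughout, $F$ is a perfect field,
and varieties are separated schemes of finite type over $F$.
A {\it curve} is smooth, projective and connected,
but need not be geometrically connected.
Thus $\PP^1_L$ is a curve for any finite extension $L/F$.
Points of a curve are closed points.
We write $U_x$ for $U_{\{x\}}$, and note that $U_\emptyset = E^*$.
By {\it approximation} we mean weak approximation
for finitely many valuations of $E$.
It gives $E^*/U_D \cong \prod_{x \in D} E^*/U_x$.

\section{Symbols on a curve}\label{sect-symb}
In this section, $C$, $E$ and $D$ are as in \S \ref{intro-cg}.

\subsection{Tame symbols and norms}
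The tame symbol is normalized by
\[ \pd_x \{f, u_1, \dots, u_r\} = \ord_x(f) \{u_1(x), \dots, u_r(x)\} \]
for units $u_i$ at $x$.
We use four classical facts on Milnor $K$-groups \cite{milnor, bt}.
Only the first is needed for Proposition \ref{moving}.

\begin{itemize}
\item[(K1)]
For $n \geq 1$, the group $U_x K_n^M E$ is generated by
the symbols having an entry in $U_x$
\cite[Proposition 7.1.7]{gs}.
\item[(K2)]
Norm maps are transitive, satisfy the projection formula,
and are multiplication by the degree on $K_0^M$.
For a finite morphism of curves $g : C \to C'$ and $w \in C'$, we have
$\pd_w \circ N_{E/F(C')} = \sum_{g(x)=w} N_{F(x)/F(w)} \circ \pd_x$
\cite[\S\S 7.3--7.4]{gs}.
\item[(K3)]
If $C$ is a curve over a finite extension $L$ of $F$, then
$\sum_{x \in C} N_{F(x)/L} \circ \pd_x = 0$
(Weil reciprocity, \cite[Proposition 7.4.4]{gs}).
\item[(K4)]
For a field $L$, the map
$(\pd_x) : K_{r+1}^M L(t) \to \bigoplus_{x \in \A^1_L} K_r^M L(x)$
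is surjective \cite[Theorem 2.3]{milnor}.
\end{itemize}

By (K1), a $D$-good symbol belongs to $U_D K_{r+1}^M E$, and
\begin{equation}\label{goodres}
 \pd_x \{f, a_1, \dots, a_r\} =
 \begin{cases}
 \ord_x(f) \{a_1(x), \dots, a_r(x)\} & \text{if } x \in |f|, \\
 0 & \text{otherwise.}
 \end{cases}
\end{equation}
Indeed, all $a_i$ are units at the points of $|f|$.
At any other point $x$, either $f \in U_x$ or all entries are units.

\subsection{Several points}
We first extend (K1) from one point to the set $D$.
(For similar statements on semi-local rings, see \cite[\S 3]{gk}.)

\begin{lemma}\label{several}
For $n \geq 1$, the group $U_D K_n^M E$ is generated by
the symbols whose first entry lies in $U_D$.
\end{lemma}

\begin{proof}
Let $R$ be the quotient of the ring $K_*^M E$
by the ideal generated by $U_D \subset K_1^M E$.
We must show that $U_D K_n^M E$ maps to zero in $R$.
Let $x \in D$ and put $D_x = D \setminus \{x\}$. We claim that
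\begin{equation}\label{cross}
 \{a, b\} = 0 \text{ in } R
 \qquad \text{for } a \in U_x,~ b \in U_{D_x}.
\end{equation}
By approximation, $U_x$ is generated by its elements vanishing on $D_x$,
and $U_{D_x}$ by its elements vanishing at $x$.
For such $a$ and $b$ we have $a+b \in U_D$, so that
$\{a, b\} = \{ \frac{a}{a+b}, \frac{b}{a+b} \} = 0$ in $R$.
This proves \eqref{cross}.

For $a \in E^*$, choose $a_x \in a U_x \cap U_{D_x}$;
it is unique modulo $U_D$.
The additive map $\{a\} \mapsto \{a_x\}$ extends to a ring homomorphism
$\sigma_x : K_*^M E \to R$.
To see this, let $a \neq 0, 1$.
Take $t \in E$ vanishing on $D_x$, and so close to $a$ at $x$
that $t/a$ and $(1-t)/(1-a)$ lie in $U_x$.
Then $1-t$ can serve as $(1-a)_x$, and \eqref{cross} gives
\[ \{a_x, (1-a)_x\} = \{a_x/t, 1-t\} + \{t, 1-t\} = 0. \]

In $R$ we have $\{a\} = \sum_{x \in D} \{a_x\}$,
and $\{a_x, b_y\}=0$ for $x \neq y$ by \eqref{cross}.
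Hence the image in $R$ of any $\lambda \in K_n^M E$
is $\sum_{x \in D} \sigma_x(\lambda)$.
Since $\sigma_x$ kills $U_x$, it kills $U_x K_n^M E$ by (K1).
The lemma follows.
\end{proof}

\subsection{The moving lemma}
The pairing in the next proof imitates
the local symbol of Rosenlicht and Serre \cite[Chap.\ III, \S 1]{serre},
but it takes values in a quotient of $K_2^M E$ itself.

\begin{lemma}\label{ktwo}
If $f \in U_D$ and $a \in E^*$,
then $\{f, a\}$ is a sum of $D$-good symbols.
\end{lemma}

\begin{proof}
The sums of $D$-good symbols form a subgroup of $K_2^M E$.
Let $Q$ be the quotient.
For a point $x \notin D$ and arbitrary $g, a \in E^*$, we define
\[ (g, a)_x := \{g', a\} \in Q,
 \qquad \text{where }
 g' \in g U_x \cap U_{(D \cup |a|) \setminus \{x\}}.
\]
Two choices of $g'$ differ by an element of $U_{D \cup |a|}$,
so $(g, a)_x$ is well defined.
It is bimultiplicative,
because one $g'$ can be chosen for finitely many $a$ at once.
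If $f \in U_D$, then $f$ is congruent modulo $U_{D \cup |a|}$
to the product of the elements $f'$
attached to the points of $|a| \setminus D$.
Thus
\[ \{f, a\} = \sum_{x \in |a| \setminus D} (f, a)_x \quad \text{in } Q, \]
and it suffices to show that the pairing $(-,-)_x$ is zero
for each $x \notin D$.

If $a$ is a unit at $x$, then $\{g', a\}$ is $D$-good.
Therefore $(g, a)_x = \ord_x(a) \chi(g)$ for all $a$,
where $\chi := (-, \pi_x)_x : E^* \to Q$.

Let $m \geq 1$ be so large that $H^1(C, \mathcal{O}((m-1)x - D))=0$,
and let $g$ have a pole of order $m$ at $x$.
Then there is $t \in H^0(C, \mathcal{O}(mx - D))$
with the same leading term as $-g$ at $x$, so that $1-t \in g U_x$.
As $x$ is the only pole of $t$,
the function $t$ vanishes on $(D \cup |t|) \setminus \{x\}$.
We may therefore compute $(g, t)_x$ with $g' = 1-t$, and we get
\begin{equation}\label{key}
 -m \chi(g) = (g, t)_x = \{1-t, t\} = 0.
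\end{equation}
Taking $g = \pi_x^{-m}$, we find $m^2 \chi(\pi_x)=0$ for all large $m$,
whence $\chi(\pi_x)=0$.
So $\chi(g)$ is unchanged when $g$ is multiplied by a power of $\pi_x$,
and \eqref{key} gives $m \chi(g)=0$ for all $g \in E^*$ and all large $m$.
Hence $\chi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
By Lemma \ref{several}, we need only consider
$\{f, a_1, \dots, a_r\}$ with $f \in U_D$.
We treat the entries $a_i$ in turn.
Suppose $f \in U_{D'}$,
where $D' = D \cup |a_1| \cup \dots \cup |a_{i-1}|$.
Lemma \ref{ktwo} for $D'$ gives
$\{f, a_i\} = \sum_j \{f_j, b_j\}$ with $f_j \in U_{D' \cup |b_j|}$.
By graded commutativity,
\[ \{f, a_1, \dots, a_r\}
 = \sum_j \{f_j, a_1, \dots, a_{i-1}, b_j, a_{i+1}, \dots, a_r\}. \]
After $r$ such steps all symbols are $D$-good.
\end{proof}

\begin{remark}\label{rem-surj}
A $D$-good symbol $\{f, a_1, \dots, a_{r+1}\}$
is the product of $\{f, a_1, \dots, a_r\}$,
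which defines a relation on the graph of $a_{r+1}$ in $V \times \G_m$,
with the coordinate of $\G_m$.
So Proposition \ref{moving} also supplies
the surjectivity used in \cite[\S 2.3]{yamazaki}.
\end{remark}

\section{The class group and motivic homology}\label{sect-mot}
In this section, $V$ is a smooth variety over $F$ and $r \geq 0$.
We put $W = V \times \G_m^r$ and $H = H_{-r}^M(V, \Z(-r))$.

\subsection{Generators and relations}\label{sect-pres}
For a finite extension $L/F$, a point $v \in V(L)$ and $a_i \in L^*$, let
\[ [v; a_1, \dots, a_r]_L \in Z_0(W) \]
be the push-forward of the cycle $[\Spec L]$
along $(v, a_1, \dots, a_r) : \Spec L \to W$.
The following lemma restates the definition of $H$
(cf.\ \cite[\S 6]{ky}).

\begin{lemma}\label{pres}
The group $H$ is the quotient of $Z_0(W)$ by the following relations.
\begin{itemize}
\item[(R1)]
$[v; a_1, \dots, a_r]_L=0$ if some $a_i$ equals $1$.
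\item[(R2)]
For every curve $C$, morphism $v : C \setminus D \to V$
and $D$-good symbol $\{f, a_1, \dots, a_r\}$,
\[ \sum_{x \in |f|} \ord_x(f) \,
 [v(x); a_1(x), \dots, a_r(x)]_{F(x)} = 0. \]
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Hom(\Z, M(W))$ is Suslin's homology group $h_0(W)$
\cite[Proposition 14.18]{mvw}.
By the definition of $\Z(1)$, the point $1 \in \G_m$ splits
$M(\G_m)$ as $\Z \oplus \Z(1)[1]$.
Hence $H$ is the quotient of $h_0(W)$ by (R1).

Put $\Delta = \PP^1 \setminus \{1\} \cong \A^1$.
By definition, $h_0(W)$ is $Z_0(W)$ modulo the cycles $Z(0)-Z(\infty)$,
where $Z \subset \Delta \times W$ is an integral closed subscheme,
finite and surjective over $\Delta$.
The normalization of $Z$ is $f^{-1}(\Delta)$
for a function $f$ on a curve $C$.
If $\phi = (v, a_1, \dots, a_r)$ denotes its projection to $W$,
then $Z(0)-Z(\infty) = \phi_* \divi(f)$.
This is a cycle as in (R2), with $D = f^{-1}(1)$.
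Conversely, take data as in (R2); we may assume $f$ is not constant.
Then $\phi = (v, a_1, \dots, a_r)$ is defined on $f^{-1}(\Delta)$,
which is finite over $\Delta$.
The push-forward of $f^{-1}(\Delta)$ along $(f, \phi)$ is a multiple $eZ$
of some $Z$ as above, and $\phi_* \divi(f) = e(Z(0)-Z(\infty))$.
\end{proof}

\subsection{From motivic homology to the class group}

\begin{lemma}\label{beta}
There is a homomorphism $\beta : H \to C_r(V)$ such that
$\beta [v; a_1, \dots, a_r]_L = v_* \{a_1, \dots, a_r\}$.
\end{lemma}

\begin{proof}
We define $\beta$ on closed points of $W$ by this formula,
with $L$ the residue field.
By (K2) the formula then holds for every $L$.
Clearly $\beta$ respects (R1).
By \eqref{goodres}, it sends the cycle in (R2) to $\pd_v \lambda$,
where $\lambda = \{f, a_1, \dots, a_r\}$.
We check that this vanishes in $C_r(V)$,
as in the proof of functoriality in \cite[\S 2.3]{yamazaki}.
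Recall that $\pd_x \lambda=0$ for $x \in D$.

If the image of $v$ is a closed point $z$,
then $\pd_v \lambda=0$ by (K3) with $L=F(z)$.
Otherwise let $v' : C' \setminus D' \to V$ be the normalization
of the closure of the image.
Then $v = v' \circ g$ for a finite morphism $g : C \to C'$
with $g^{-1}(D') \subset D$.
Put $\lambda' = N_{E/F(C')} \lambda$.
For $w \in D'$, the symbols $\lambda$ and $\{\pi_w\} \cdot \lambda$
have the entry $f \in U_D$, so their tame symbols vanish above $w$.
Now (K2) shows that $\lambda' \in U_{D'} K_{r+1}^M F(C')$
and that $\pd_v \lambda = \pd_{v'} \lambda'$.
The latter is a defining relation of $C_r(V)$.
\end{proof}

\subsection{From the class group to motivic homology}
The test elements in the next proof are classical.
For multiplicativity see \cite[Lecture 5]{mvw};
the element used for the Steinberg relation goes back to
Somekawa \cite{somekawa};
and (3) follows the construction of the norm by Bass and Tate \cite{bt}.

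\begin{lemma}\label{alpha}
\begin{enumerate}
\item
For $v \in V(L)$, the rule
$\{a_1, \dots, a_r\} \mapsto [v; a_1, \dots, a_r]_L$
defines a homomorphism $K_r^M L \to H$,
which we write as $\xi \mapsto [v; \xi]_L$.
\item
For $v : C \setminus D \to V$ and $\lambda \in U_D K_{r+1}^M E$, we have
\[ \sum_{x \notin D} [v(x); \pd_x \lambda]_{F(x)} = 0. \]
\item
For $v \in V(L)$, a finite extension $L'/L$ and $\xi \in K_r^M L'$,
we have $[v; \xi]_{L'} = [v; N_{L'/L} \xi]_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work on $\PP^1_L$, with coordinate $t$ and the constant map $v$.
Put $D = \{0, \infty\}$.
We omit from the notation $v$ and the entries that are kept fixed in $L^*$.
For $a, b \in L^*$, the function
\[ f = \frac{(t-a)(t-b)}{(t-ab)(t-1)} \]
lies in $U_D$.
So (R2), with $t$ in the $i$-th place, gives $[a]+[b]=[ab]+[1]$,
and $[1]=0$ by (R1).
This proves multiplicativity in each entry, over every $L$.

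Next we fix two adjacent places and consider the homomorphism
\[ \theta : K_2^M L(t) \to H, \qquad
 \theta(\lambda) = \sum_{x \notin D} [t(x), \pd_x \lambda]_{L(x)}. \]
Since $|t|=D$, it kills $D$-good symbols by \eqref{goodres} and (R2).
By Proposition \ref{moving} it kills $U_D K_2^M L(t)$.
For $a \in L \setminus \{0, 1\}$,
this group contains $\lambda = \{1-a/t, 1-t\}$,
whose entries lie in $U_\infty$ and $U_0$ respectively.
Only $t=a$ and $t=1$ can contribute to $\theta(\lambda)$,
and the term at $t=1$ vanishes by (R1).
Hence $0 = \theta(\lambda) = [a, 1-a]_L$.

(2) By Proposition \ref{moving} we may assume that
$\lambda$ is a $D$-good symbol.
In view of \eqref{goodres}, the assertion is then (R2).

(3) As $F$ is perfect, $L'=L(y)$ for a closed point $y \in \A^1_L$.
By (K4) there is $\lambda \in K_{r+1}^M L(t)$ with $\pd_y \lambda = \xi$
and $\pd_x \lambda=0$ for all other $x \in \A^1_L$.
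Then $\pd_\infty \lambda = -N_{L'/L} \xi$ by (K3).
Apply (2) to $\lambda$ and the constant map $v$ on $\PP^1_L$,
with $D = \emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{alpha} (1), we can define
\[ \alpha : \bigoplus_{z \in V_{(0)}} K_r^M F(z) \to H \]
by sending $\xi \in K_r^M F(z)$ to $[z; \xi]_{F(z)}$.
By (3) we have $\alpha(v_* \xi) = [v; \xi]_L$
for all $v \in V(L)$ and $\xi \in K_r^M L$.
Thus (2) says that $\alpha(\pd_v \lambda)=0$,
and $\alpha$ descends to $C_r(V)$.
The maps $\alpha$ and $\beta$ exchange
the generators $v_* \{a_1, \dots, a_r\}$ of $C_r(V)$
and the generators $[v; a_1, \dots, a_r]_L$ of $H$.
They are therefore inverse to each other.
\end{proof}

\section{Varieties over a $p$-adic field}\label{sect-padic}
In this section, $k$ and $X$ are as in \S \ref{intro-cft}.

\begin{proof}[Proof of Corollary \ref{padic}]
The functor $\Br = H^2_{et}(-, \G_m)$ is a presheaf with transfers
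\cite[Lecture 6]{mvw}, and $\Br(\A^1_k)=\Br(k)$.
Hence, for a smooth variety $W$ over $k$ and $A \in \Br(W)$, the map
\[ Z_0(W) \to \Q/\Z, \qquad
 z \mapsto \inv_k \cor_{k(z)/k} A(z) = \inv_{k(z)} A(z) \]
factors through $h_0(W)$.
Taking $W=X$, we get the first assertion from Theorem \ref{main}.

For the second, let $\chi \in H^1_{et}(X, \Z/n)$,
and let $A$ be the cyclic class $(\chi, t)$ on $W = X \times \G_m$.
It is trivial along $t=1$.
By Theorem \ref{main}, it therefore defines a homomorphism
$C_1(X) \to \Q/\Z$
sending $a \in k(x)^*$ to $\inv_{k(x)} (\chi|_x, a)$.
This number is the value of $\chi$ on the image of $a$
in $\pi_1^{ab}(X)$ \cite[Chap.\ XIV, \S 1]{serre2}.
Since such characters $\chi$ separate the elements of $\pi_1^{ab}(X)$,
the proof is complete.
\end{proof}

\end{document}
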